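\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}

\title{A local limit theorem for the torus shuffle on every board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torus shuffle rotates a random row or column of a grid of tiles by one unit. On the $n\times n$ grid, Blumberg, Morris and Senda bounded its mixing time by $O(n^3\log^3n)$, and Shang showed that the order is $n^3\log n$.

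We find the asymptotic form of the law itself, for boards with arbitrary side lengths in any fixed dimension. The approximation holds in $L^2$ at the mixing time, and uniformly over all arrangements at twice that time. It gives cutoff, with limit profiles, in total variation, in $L^2$ and in $L^\infty$. It also gives separation cutoff with a Gumbel profile, except on very thin boards. On those boards a random phase survives and the total variation profile is not Gaussian. Finally, we compute the spectral gap of large boards exactly.
\end{abstract}

\section{Introduction}

Among the open problems in \cite{D}, Diaconis proposed a way to scramble $n^2$ tiles lying in an $n\times n$ grid: repeatedly shift a random row or column cyclically by one unit, in a random direction. He conjectured that order $n^3\log n$ moves suffice. As usual we let the chain stay put with probability $\frac12$ at each step, and we call it the \emph{torus shuffle}. The same rule makes sense on a rectangle, and on a box of any dimension.

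A move displaces a whole line of tiles, and direct comparison with random transpositions loses a factor of $n$. Blumberg, Morris and Senda \cite{BMS} used the fact that a row move and a column move commute up to a 3-cycle to prove an $O(n^3\log^3n)$ bound. Shang \cite{S} recently proved the conjecture, by way of a logarithmic Sobolev inequality. Both papers treat square boards, and neither determines the leading constant.

In this paper we determine the law of the shuffle near equilibrium, on every board. On the $n\times n$ board, after $\frac2{\pi^2}n^3(\log n+s)$ steps the total variation distance tends to $\erf(e^{-s}/\sqrt2)$. After $\frac2{\pi^2}n^3(2\log n+s)$ steps, the probability of \emph{every} reachable arrangement $\sigma$, divided by its stationary probability, is
\[
\exp\Bigl(\frac{2e^{-s}}{n^2}\sum_u\Bigl[\cos\frac{2\pi(\sigma(u)_1-u_1)}n+\cos\frac{2\pi(\sigma(u)_2-u_2)}n\Bigr]\Bigr)+o(1).
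\]
So the separation distance then tends to $1-\exp(-4e^{-s})$, and the $L^\infty$ distance to $\exp(4e^{-s})-1$. (Lacoin \cite{L} found the same doubling for separation in the adjacent transposition shuffle.) On the $m\times n$ board with $2\le m\le n$, the total variation cutoff is at
\[
\frac m{m-1}\cdot\frac{(m+n)n^2\log(mn)}{2\pi^2}.
\]
The factor $m/(m-1)$ cannot be seen from the motion of one tile. Informally, the average displacement of the $m$ rows moves every tile but mixes nothing. This common motion also changes the profile, which is Gaussian when $m/\log n\to\infty$ and is a mixture over a random phase otherwise.

The main step is a comparison with an interchange process that loses only a factor $1+o(1)$ at low energies (Sections \ref{sec:comp} and \ref{sec:shear}). Several other ingredients are borrowed. The 3-cycle commutator is from \cite{BMS}. Parallel 3-cycles that share their rotations, charged only to the lines that meet them, appear in \cite{S}. Smoothing by the octopus inequality \cite{CLR} is due to Alon and Kozma \cite{AK}, and was applied to cutoff by Hermon, Kozma and Salez \cite{HKS}. Jiang \cite{J}, treating the Rudvalis shuffle, combined it with extension by zero, a trace bound from cutting into blocks, and a matching of $L^2$ norms; we use all three. Hough \cite{Ho} also splits representations by depth and compares with 3-cycles, for the fifteen puzzle. Reading a profile from finitely many representations goes back to Teyssier \cite{T}.

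The paper is organized as follows. Section \ref{sec:back} states the main theorem and collects background. Section \ref{sec:match} builds parallel transpositions from rotations, and Section \ref{sec:comp} proves the comparison lemma. Section \ref{sec:large} bounds the representations of large depth. Section \ref{sec:shear} proves the sharp spectral bound, which Section \ref{sec:small} applies to the remaining representations. Section \ref{sec:proof} proves the main theorem.

\section{Background}\label{sec:back}

\subsection{Statement of the main theorem}
Fix $d\ge2$. The board is $V=\Z_{n_1}\times\dots\times\Z_{n_d}$, where $n=n_1\ge\dots\ge n_d\ge2$, and $N=|V|$. Limits are taken as $n\to\infty$, uniformly in the other sides. Positive constants $c,C$ may depend on $d$ and on parameters declared fixed.

There are $m_i=N/n_i$ lines in direction $i$. Put $m=m_1$ and $M=\sum_im_i$, and let $R_\ell$ be the unit rotation of the line $\ell$. One step of the shuffle has law
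\[
Q=1-\frac L{2M},\qquad L=\sum_\ell\Bigl(1-\frac{R_\ell+R_\ell^{-1}}2\Bigr),
\]
written in the group algebra of $S_N$. Let $G=A_N$ if all sides are odd, and $G=S_N$ otherwise. Let $h_t$ be the density of the product of $t$ steps with respect to the uniform law on $G$. The separation distance is $1-\min_Gh_t$. Define
\[
\theta_i=\frac{2\pi}{n_i},\qquad\gamma_i=1-\cos\theta_i,\qquad\kappa_i=\Bigl(1-\frac1{m_i}\Bigr)\gamma_i,\qquad\kappa=\kappa_1=\min_i\kappa_i\asymp n^{-2},
\]
\[
w=\frac{2M}\kappa,\qquad t_*=\frac w2\log N,\qquad\tau=\frac t{2M},\qquad\rho_i=e^{-\kappa_i\tau}.
\]
Let $\phi_1,\dots,\phi_d$ be independent centered normal variables with variances $2\tau\gamma_i/m_i$. Our approximation to $h_t$ is
\[
g_t(\sigma)=\E\exp\sum_{i=1}^d\Bigl(2N\rho_i\re\bigl(e^{\ii\phi_i}F_i(\sigma)\bigr)-N\rho_i^2\Bigr),\qquad F_i(\sigma)=\frac1N\sum_{u\in V}e^{\ii\theta_i(\sigma(u)_i-u_i)}.
\]

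\begin{theorem}\label{main}
Fix $A>0$.
\begin{enumerate}
\item[(a)] Uniformly for $|t-t_*|\le Aw$, we have $\|h_t-g_t\|_{L^2(G)}\to0$.
\item[(b)] Uniformly for $|t-2t_*|\le Aw$, we have $\max_G|h_t-g_t|\to0$.
\item[(c)] If $m\ge3$ and $n\ge n_0(d)$, the spectral gap of the shuffle on $G$ is exactly $\gamma_1/(2M)$, the gap of a single tile.
\end{enumerate}
\end{theorem}

Let $\psi_v$ be a centered normal variable of variance $v$, reduced modulo $2\pi$, and let $\psi_\infty$ be uniform.

\begin{corollary}\label{prof}
Fix $s\in\mathbb R$. Suppose that $\frac{\log N}{m-1}\to v\in[0,\infty]$ and $\sum_iN^{1-\kappa_i/\kappa}\to D\in[1,d]$.
\begin{enumerate}
\item[(a)] At $t=\lfloor t_*+sw\rfloor$, the total variation distance tends to the distance between the laws of $Z$ and $Z+\sqrt{2D}\,e^{-s}(\cos\psi_v,\sin\psi_v)$. Here $Z$ is standard normal in $\mathbb R^2$ and independent of $\psi_v$. For $v=0$ the limit is $\erf(\sqrt De^{-s}/2)$. Also $\|h_t-1\|_2^2\to\E\exp(2De^{-2s}\cos\psi_{2v})-1$.
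\item[(b)] At $t=\lfloor2t_*+sw\rfloor$,
\begin{align*}
\max_G|h_t-1|&\to\E\exp(2De^{-s}\cos\psi_{2v})-1,\\
1-\min_Gh_t&\to1-\min_{0\le x\le1}\E\exp(-2De^{-s}x\cos\psi_{2v}).
\end{align*}
For $v=0$ the last limit is $1-\exp(-2De^{-s})$.
\end{enumerate}
\end{corollary}

\begin{remark}
Every sequence of boards with $n\to\infty$ has a subsequence satisfying these hypotheses. So there is always cutoff with window $w$, at $t_*$ in total variation and $L^2$, and at $2t_*$ in $L^\infty$. There is separation cutoff at $2t_*$ when $m/\log n\to\infty$. When $m=O(\log n)$, part (b) shows that separation is already bounded away from $1$ throughout that window. We do not determine its earlier decay on such boards.
\end{remark}

\subsection{Representations}
We use standard facts about $S_N$; see \cite{D,Sa,OV}. All representations are unitary, and inequalities between operators are inequalities of quadratic forms. Note that $0\le Q\le e^{-L/2M}$.

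For a partition $\lambda$ of $N$, let $d_\lambda$ be its dimension, $\lambda'$ its conjugate, and $\bar\lambda$ the result of deleting its first row. Its \emph{level} is $N-\lambda_1$ and its \emph{depth} is $N-\max(\lambda_1,\lambda_1')$. At level $k$,
\begin{equation}\label{dim}
d_\lambda\le\binom Nkd_{\bar\lambda},\qquad\sum_{\text{level }k}d_\lambda^2\le\frac{N^{2k}}{k!},\qquad d_\lambda\sim\frac{N^k}{k!}d_{\bar\lambda}\quad\text{for fixed }k.
\end{equation}
Let $\tilde L$ and $\tilde Q$ be obtained by replacing each $R_\ell$ with $\sgn(R_\ell)R_\ell$. Then $\tilde L$ acts on $\lambda$ as $L$ acts on $\lambda'$.

Let $\cF_k$ be the space of functions on $k$-tuples of distinct cells. Extending by zero, we regard it as a subspace of $\ell^2(V)^{\otimes k}$. By Young's rule it contains only levels at most $k$, and each $\lambda$ of level $k$ occurs $d_{\bar\lambda}$ times. Call the level-$k$ part $\cH_k$. Summation over one coordinate is an equivariant map into $\cF_{k-1}$, so it kills $\cH_k$. Thus $\cH_k\subset(\mathbf1^\perp)^{\otimes k}$. For an operator $T$ on $\ell^2(V)$, write $T^{(k)}$ for the sum of its actions on the $k$ coordinates.

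\subsection{Interchange operators}
For a symmetric stochastic matrix $P$, put $H_P=\sum_{\{u,v\}}P(u,v)\Delta_{uv}$, where $\Delta_{uv}=1-(u\,v)$. The following consequences of the octopus inequality and of extension by zero are known \cite{AK,HKS,J}.

\begin{lemma}\label{oct}
We have $H_{P^2}\le2H_P$. On $\cF_k$ we have $0\le(1-P)^{(k)}-H_P\le k^2\max_{u,v}P(u,v)$.
\end{lemma}
\begin{proof}
The octopus inequality \cite[Theorem 2.3]{CLR} states that for weights $c_u\ge0$ indexed by $u\ne z$,
\[
\Bigl(\sum_uc_u\Bigr)\sum_uc_u\Delta_{uz}\ge\sum_{\{u,v\}}c_uc_v\Delta_{uv}.
\]
Take $c_u=P(z,u)$, add $P(z,z)\sum_uc_u\Delta_{uz}$ to both sides, and sum over $z$. This is the first claim. The form in the second claim is that of the operator $f\mapsto\sum_{a<a'}P(u_a,u_{a'})(f(u)+f(u^{aa'}))$, where $u^{aa'}$ has two entries exchanged.
\end{proof}

In particular $H_P\le k$ on $\cF_k$ when $P$ is positive semidefinite.

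For $B\subset V$, the element $K_B=|B|^{-1}\sum_{\{u,v\}\subset B}\Delta_{uv}$ is central for $S_B$. On a partition of $q=|B|$ it equals $q^{-1}(\binom q2-\sum\text{contents})$, and the sum of contents is at most $q(\lambda_1-1)/2$. Together with the previous bound this gives
\begin{equation}\label{K}
k/2\le K_B\le k\qquad\text{on representations of $S_B$ of level }k.
\end{equation}
Let $\cD_B$ be the central element that multiplies each irreducible representation of $S_B$ by its depth. It is unchanged by twisting with the sign.

\section{Commutators and matchings}\label{sec:match}

A \emph{box} $B$ is a product of arcs, each with at least two elements; an arc may be a whole cycle. It inherits the nearest-neighbor graph of $V$. A \emph{matching} of $B$ is a product of disjoint transpositions of neighbors in $B$. Let $L_B$ be the part of $L$ coming from the lines that meet $B$, and put
\[
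\cE_B(f)=\langle f,L_Bf\rangle=\frac12\sum_{\ell\cap B\ne\emptyset}\|R_\ell f-f\|^2,\qquad\cE=\cE_V.
\]
If $U_a$ are commuting unitaries and $\xi_a$ are independent symmetric integer variables, then
\begin{equation}\label{comm}
\E\Bigl\|\prod_aU_a^{\xi_a}f-f\Bigr\|^2\le\sum_a\E\xi_a^2\,\|U_af-f\|^2.
\end{equation}
To see this, diagonalize and use $1-\prod x_a\le\sum(1-x_a)$ for $x_a\in[-1,1]$, and $1-\cos jp\le j^2(1-\cos p)$ for integers $j$.

The next lemma says that a whole matching costs no more than a constant times the energy, apart from an issue of parity.

\begin{lemma}\label{match}
Let $f$ be a vector in a representation of $S_N$. There is a transposition $\zeta_1$ of $B$ such that $f_\pm=\frac12(f\pm\zeta_1f)$ satisfy
\[
\|\sigma f_+-f_+\|+\|\sgn(\sigma)\sigma f_--f_-\|\le C\cE_B(f)^{1/2}
\]
for every matching $\sigma$ of $B$. The same holds if $\cE_B$ is defined using $\tilde L$.
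\end{lemma}
\begin{proof}
Write $|U|=\|Uf-f\|$ for a unitary $U$. This is subadditive and invariant under inversion. Put $e=\cE_B(f)^{1/2}$. A \emph{hook} is a 3-cycle on cells $u,u\pm e_i,u\pm e_j$ with $i\ne j$.

\smallskip\noindent\textbf{Step 1: a product of disjoint hooks in $B$ has $|\sigma|\le Ce$.}
Fix two directions and a plane parallel to them that meets $B$. Let $X$ and $Y$ be sets of columns and rows of that plane which meet $B$, with no two columns adjacent and no two rows adjacent. Given signs $\epsilon_y,\epsilon'_x$ and bits $\eta_y,\eta'_x$, let $R$ shift each row $y\in Y$ by $\epsilon_y\eta_y$. Let $R'$ shift each column $x\in X$ by $\epsilon'_x\eta'_x$. Following the cells one checks that
\[
(RR')^{-1}R'R=\prod_{x,y}\Gamma_{xy}^{\eta'_x\eta_y},
\]
where $\Gamma_{xy}$ is the hook $(x-\epsilon_y,y)\to(x,y)\to(x,y-\epsilon'_x)$. These hooks are disjoint, so they generate a group $\mathcal A\cong\Z_3^{X\times Y}$.

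Take the bits independent and fair. Applying \eqref{comm} with random signs shows that the signs can be fixed so that $\E|R|^2+\E|R'|^2$ is at most the sum of $\|R_\ell f-f\|^2$ over $\ell\in X\cup Y$. The commutator has size at most $2|R|+2|R'|$.

A nontrivial character of $\mathcal A$, evaluated at the commutator, is given by a nonzero bilinear form in $\eta,\eta'$ over $\Z_3$. This form is nonzero with probability at least $\frac14$. So if $\Pi$ is the average over $\mathcal A$, then
\[
\|(1-\Pi)f\|^2\le C\sum_{\ell\in X\cup Y}\|R_\ell f-f\|^2.
\]
Parallel planes use different lines, and commuting projections satisfy $1-\prod\Pi\le\sum(1-\Pi)$. Hence every element of the product of the groups $\mathcal A$ over parallel planes has size at most $Ce$.

Reversing all row signs, or all column signs, inverts $R$ or $R'$ and preserves the bound. This gives all four orientations at each $(x,y)$. An arc splits into three sets without adjacent elements. So a bounded number of such product groups contain all the hooks of $B$, and Step 1 follows. Signs attached to the $R_\ell$ cancel in the commutator, so the step holds for $\tilde L$ too. The rest of the proof uses only Step 1.

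\smallskip\noindent\textbf{Step 2: layers.}
A \emph{layer} is a product of even permutations of $B$ whose supports are disjoint and have bounded diameter. Enclose each support in a sub-box of bounded size. Color these sub-boxes with boundedly many colors so that sub-boxes of equal color are disjoint.

Three-cycles whose supports form a connected hypergraph generate the alternating group. So each factor is a word of bounded length in the hooks of its sub-box. Running the words of one color in parallel, Step 1 gives $|\sigma|\le Ce$ for every layer $\sigma$.

\smallskip\noindent\textbf{Step 3: parity.}
Pair consecutive cells along a Hamiltonian path of $B$, obtaining transpositions $\zeta_1,\zeta_2,\dots,\zeta_{\lfloor|B|/2\rfloor}$. If $\sigma$ is a layer then so is $\zeta_1\sigma\zeta_1$, and hence $\|\sigma f_+-f_+\|\le Ce$. Also $\zeta_1f_+=f_+$.

Every product of the $\zeta_a$ is a product of distinct elements $\zeta_a\zeta_{a+1}$, and possibly $\zeta_1$. Separating odd and even $a$ gives two layers. So every such product moves $f_+$ by at most $Ce$.

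Any matching splits into boundedly many matchings whose edges are at mutual distance at least $3$. In one of these, choose for each edge $z$ a pair $\zeta(z)$ that meets it. Then $\prod z=\prod(z\zeta(z))\prod\zeta(z)$, and the first factor is a layer. This proves the bound for $f_+$. The proof for $f_-$ is the same, with each permutation multiplied by its sign.
\end{proof}

\begin{corollary}\label{dilute}
If $f\in\cF_k$ and $k<\lfloor N/2\rfloor$, then $\|\sigma f-f\|\le C\cE(f)^{1/2}$ for every matching $\sigma$ of $V$. The same holds for $\tilde L$.
\end{corollary}
\begin{proof}
Each $k$-tuple is fixed by some $\zeta_a$. So the average of $\sgn(\sigma)\sigma$ over the group generated by the $\zeta_a$ vanishes on $\cF_k$. Lemma \ref{match} then gives $\|f_-\|\le C\cE(f)^{1/2}$.
\end{proof}

\section{Main comparison lemma}\label{sec:comp}

For a partition $\omega$ of a set of cells into blocks, let $P_\omega$ be the stochastic matrix that averages over blocks. Let $\Pi_\omega$ be the average of all permutations preserving every block. The following is a second moment bound for operators. It is in the spirit of the detectability lemma \cite{AALV}, but its leading constant is $1$.

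\begin{lemma}\label{second}
Let $\omega$ be random and $P=\E P_\omega$. Suppose that always $P_\omega(u,v)\le KP(u,v)$ for $u\ne v$. Then in every representation
\[
\E(1-\Pi_\omega)\ge H_P(1+KH_P)^{-1}.
\]
\end{lemma}
\begin{proof}
For distinct $u,v,z$, let $A_{uvz}\ge0$ be the signed sum of the six permutations of these cells. Multiplying out gives
\[
\Delta_{uv}\Delta_{vz}+\Delta_{vz}\Delta_{uv}=\Delta_{uv}+\Delta_{vz}-\Delta_{uz}+A_{uvz}.
\]
Also $\Delta_{uv}^2=2\Delta_{uv}$. Collecting the coefficient of each $\Delta_{uv}$, we find for every symmetric stochastic $P$ that
\[
H_P^2=2H_P-H_{P^2}+\cB_P,
\]
where
\[
\cB_P=\sum_{(e,e')\text{ disjoint}}P(e)P(e')\Delta_e\Delta_{e'}+\sum_{\{e,e'\}:\,|e\cap e'|=1}P(e)P(e')A_{e\cup e'}.
\]
Here $e,e'$ are unordered pairs of cells. Every term of $\cB_P$ is positive semidefinite, and $\cB_P\le H_P^2$ by Lemma \ref{oct}.

Put $H=H_P$ and $Y=H_{P_\omega}$. Then $\E Y=H$ and $Y\Pi_\omega=0$. Since $P_\omega^2=P_\omega$,
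\[
\E Y^2=H+\E\cB_{P_\omega}\le H+K\cB_P\le H+KH^2.
\]
For $g=(1+KH)^{-1}f$, the Cauchy--Schwarz inequality now gives
\[
\langle f,Hg\rangle=\E\langle(1-\Pi_\omega)f,Yg\rangle\le\bigl(\E\|(1-\Pi_\omega)f\|^2\bigr)^{1/2}\langle g,(H+KH^2)g\rangle^{1/2}.
\]
The last factor equals $\langle f,Hg\rangle^{1/2}$, and the lemma follows.
\end{proof}

We will combine this with the fact that $x\mapsto x/(1+Kx)$ is operator monotone on $[0,\infty)$.

\section{Representations of large depth}\label{sec:large}

\begin{lemma}\label{crude}
If the longest side of the box $B$ is $b\ge3$, then $L_B\ge cb^{-2}\cD_B$.
\end{lemma}
\begin{proof}
First let $d=2$. Split the edges of $B$ into boundedly many matchings, and let $\omega$ be a uniform choice among them. Lemmas \ref{match} and \ref{second} give
\[
\langle f_+,H(1+CH)^{-1}f_+\rangle\le C\cE_B(f),
\]
where $H$ gives every edge weight at least $c$.

Next compare with $K_B$ by the path method of \cite{DSC}. Write each transposition along a path that goes first horizontally and then vertically. The paths have length at most $2b$, and at most $Cb|B|$ of them use a given edge. So $H\ge cb^{-2}K_B$. Since $K_B\le|B|\le b^2$, operator monotonicity and \eqref{K} yield $\langle f_+,\cD_Bf_+\rangle\le Cb^2\cE_B(f)$. The same argument, twisted by the sign, applies to $f_-$. As $\cD_B$ commutes with $\zeta_1$, the two bounds add up to the claim.

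For $d>2$ we pass through $\Theta_B=|B|\,\E(1-\sigma)$, with $\sigma$ a uniform 3-cycle of $B$. We claim that
\begin{equation}\label{three}
\cD_B\le\Theta_B\le6\cD_B.
\end{equation}
Put $q=|B|$. Twisting does not change $\Theta_B$, so consider $\lambda$ whose level and depth both equal $k\ge1$. The upper bound holds because $\sigma$ moves a given $k$-tuple with probability at most $3k/q$.

For the lower bound, the sum of all 3-cycles acts as $\sum x^2-\binom q2$, where $x$ ranges over the contents of $\lambda$. (Sum the squares of the Jucys--Murphy elements.) Let $a$ range over the arm and leg lengths of the diagonal cells. Then $\sum(a+\frac12)=q$ and $a\le q-k-1$, so
\[
3\sum x^2=\sum a(a+1)(a+\tfrac12)\le q(q-1)(q-k-1).
\]
For the trivial representation $3\sum x^2=q(q-1)(q-\frac12)$. Hence $\Theta_B\ge q(k+\frac12)/(q-2)\ge k$, proving \eqref{three}.

Let $b_1,\dots,b_d$ be the sides of $B$, numbered so that $b_1=b$. Call a 3-cycle \emph{flat} if it lies in a plane with directions $(1,j)$, and its cells have three distinct first coordinates and $\min(3,b_j)$ distinct $j$th coordinates. Every 3-cycle of $B$ lies in a product set with $\min(3,b_i)$ values in each coordinate $i$. The flat 3-cycles in that set have connected supports, so the given 3-cycle is a word of bounded length in them.

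Conjugate this word by independent uniform permutations of the $d$ arcs. Each letter becomes uniform on a fraction at least $c$ of all the 3-cycles in the $(1,j)$-planes of $B$, for some $j$. There are $|B|/(b_1b_j)$ such planes, each with $b_1b_j$ cells. Cauchy--Schwarz along the word therefore gives $\Theta_B\le C\sum_F\Theta_F$, summed over the $(1,j)$-planes $F$ of $B$ for all $j$. Now apply \eqref{three} and the case $d=2$ to each $F$. Each line is used at most $d$ times.
\end{proof}

Fix an integer $r\ge1$, and cut each $\Z_{n_i}$ into $\lceil rn_i/n\rceil$ arcs whose lengths differ by at most one. For large $n$ this gives the \emph{$r$-partition} of $V$ into at most $r^d$ boxes. Each has sides at most $2n/r$ and at least $N/(2r)^d$ cells. A line meets at most $r$ of the boxes, so
\begin{equation}\label{boxes}
L\ge\frac1r\sum_BL_B\ge\frac{cr}{n^2}\sum_B\cD_B,
\end{equation}
with $c$ independent of $r$. The same holds for $\tilde L$.

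\begin{corollary}\label{large}
Fix $\eta>0$. If $t=2t_*+O(w)$, then $\sum d_\lambda\tr_\lambda Q^t\to0$, where the sum is over $\lambda$ of depth greater than $\eta N$.
\end{corollary}
\begin{proof}
Let $\tau_0=\log N/(2\kappa)$. Fix $r$ so large that $cr\tau_0/n^2\ge2\log N$ in \eqref{boxes}. The regular representation of $S_N$ restricts to at most $r^{dN}$ copies of that of $\prod_BS_B$. By the min-max principle and \eqref{dim},
\[
\sum_\lambda d_\lambda\tr_\lambda e^{-\tau_0L}\le r^{dN}\prod_B\Bigl(2\sum_{k\ge0}\frac{|B|^{2k}}{k!}N^{-2k}\Bigr)\le e^{CN}.
\]
At depth greater than $\eta N$, \eqref{boxes} with $r=1$ gives $L\ge c\eta N/n^2$. Since $\tau-\tau_0\ge cn^2\log N$, the sum in question is at most $e^{CN-c\eta N\log N}$.
\end{proof}

\section{The shearing procedure}\label{sec:shear}

Index the characters of $V$ by $p\in(-\pi,\pi]^d$ with $p_i\in\theta_i\Z$. Define
\[
\Lambda_i(p)=(1-1/m_i)(1-\cos p_i),\qquad\Lambda=\sum_i\Lambda_i.
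\]
Let $T$ be the Fourier multiplier $\min(\Lambda(p),3\kappa)$. Thus $\kappa\le T(p)\le3\kappa$ for $p\ne0$. Put $N_*=\min(N,n^2)$. Our main technical lemma compares $k$ tiles with $k$ independent particles.

\begin{lemma}\label{sharp}
For every board and every $1\le k\le N$, on $\cF_k$,
\[
L\ge T^{(k)}-C(k/N_*)^c\kappa k.
\]
The same holds for $\tilde L$.
\end{lemma}

\noindent\textbf{Method of proof.} A vector of low energy is almost invariant under permutations within short columns. It is also almost invariant under independent shifts of the rows by $\pm J$. So it is almost invariant under permutations within sheared columns. When $J$ is large the shifts account for nearly all of the cost, and \eqref{comm} bounds their cost with the right constant.

\begin{proof}
Let $b$ be the largest even integer with $b^{12d^2}\le N_*/k$, and put $J=b^{4d+1}$. We will prove $L\ge T^{(k)}-C\kappa k/b$. Since $T^{(k)}\le3\kappa k$, we may assume that $b$ exceeds a large constant.

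\smallskip\noindent\textbf{The random partition.}
Fix a direction $i$. For each $j\ne i$ with $n_j\le b^2$, regard $\Z_{n_j}$ as one arc. For each other $j\ne i$, place $\lfloor n_j/b\rfloor$ consecutive arcs of length $b$ on $\Z_{n_j}$, starting at an independent uniform point. Form blocks from one value of coordinate $i$ and one arc in every other coordinate. Leave the remaining cells as singletons, and call this partition $\omega_i^0$.

Its nonsingleton blocks have a common size $v_i\le b^{2d}$, and either $v_i=m_i$ or $v_i\ge b$. They cover a fraction at least $1-d/b$ of the board.

Let $W=\prod R_\ell^{J\xi_\ell}$, over the lines in direction $i$, with independent fair signs $\xi_\ell$. Put $\omega_i=W^{-1}\omega_i^0$. Let $\omega_0$ be a random matching whose law is translation invariant and which contains each edge with probability at least $c$. Finally let $\omega$ be a uniform choice among $\omega_0,\dots,\omega_d$, and put $P=\E P_\omega$.

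If two cells can share a block of $\omega_i$, they do so with probability at least $cb^{-d}$. So Lemma \ref{second} applies with $K=Cb^d$.

\smallskip\noindent\textbf{Its cost.}
Each block of $\omega_i^0$ has a Hamiltonian path. So a permutation preserving these blocks is a product of at most $b^{4d}$ matchings. By Corollary \ref{dilute},
\[
\|(1-\Pi_{\omega_i})f\|=\|(1-\Pi_{\omega_i^0})Wf\|\le\|Wf-f\|+Cb^{4d}\cE(f)^{1/2}.
\]
By \eqref{comm}, $\E\|Wf-f\|^2$ is at most $2J^2$ times the part of $\cE(f)$ coming from direction $i$. This is also true for $\tilde L$, because $J$ is even. Corollary \ref{dilute} also bounds the cost of $\omega_0$. With $\beta=2J^2/(d+1)$ we obtain
\begin{equation}\label{cost}
(1+C/b)\beta L\ge\E(1-\Pi_\omega)\ge H_P(1+KH_P)^{-1}.
\end{equation}

\smallskip\noindent\textbf{Its effect on one tile.}
The matrix $P$ is translation invariant, with symbol $\hat P\in[0,1]$. The cells of a block of $\omega_i^0$ lie on different lines in direction $i$. So the average of $e^{\ii p\cdot u}$ over a nonsingleton sheared block has mean square modulus at most $v_i^{-1}+(1-v_i^{-1})\cos^2(Jp_i)$. Including $\omega_0$, we get
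\[
1-\hat P(p)\ge\frac{1-C/b}{d+1}\sum_i\Bigl(1-\frac1{m_i}\Bigr)\sin^2(Jp_i)+c|p|^2.
\]
For $|p|\le1/(Jb)$ the first term is at least $(1-C/b)\beta\Lambda(p)$. For larger $p$ the second term is at least $c(Jb)^{-2}\ge3\beta\kappa$, by the choice of $b$. In both cases $1-\hat P\ge(1-C/b)\beta T$.

\smallskip\noindent\textbf{Smoothing.}
Let $s\ge1$ be a power of $2$ with $s\asymp n^2/(J^2b)$, so that $s\beta\kappa\asymp1/b$. Then
\[
1-\hat P^s\ge(1-C/b)s\beta T,\qquad\max P^s\le\frac1N\sum_pe^{-cs|p|^2}\le\frac{C(Jb)^d}N.
\]
Put $H'=H_{P^s}/s$. Lemma \ref{oct} gives $H'\le H_P$. On $\cF_k$ it also gives $KH'\le Kk/s\le C/b$. By \eqref{cost}, operator monotonicity and Lemma \ref{oct} again,
\[
L\ge\frac{1-C/b}\beta H'\ge(1-C/b)T^{(k)}-C\kappa k\cdot\frac{b(Jb)^dk}N.
\]
The last fraction is at most $1/b$, which proves the lemma.
\end{proof}

When $N$ is much larger than $n^2$, we need to allow more tiles. We do this by applying Lemma \ref{sharp} in planes and showing that few tiles lie in crowded planes.

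\begin{lemma}\label{many}
For each $\varepsilon>0$ there is $\eta>0$ such that, for large $n$ and $k\le\eta N$, we have $L\ge T^{(k)}-\varepsilon\kappa k$ on $\cF_k$. The same holds for $\tilde L$.
\end{lemma}
\begin{proof}
If $N\le n^2$ this follows from Lemma \ref{sharp}. Otherwise call direction $i$ \emph{long} if $n_i\ge n^{1/d}$. There are $d'\ge2$ long directions.

Let $F$ be a plane spanned by long directions $i,j$, and let $L_F$ come from the lines within $F$. This operator preserves the set of $k_F$ marked tiles in $F$ and the positions of the other marked tiles. So Lemma \ref{sharp} applies to the two-dimensional board $F$, with its own constant $\kappa_F\ge(1-o(1))\kappa$. Multiplying that inequality by $\min(1,3\kappa/\kappa_F)$ gives
\[
L_F\ge(1-o(1))\sum_{\text{tiles in }F}\min(\Lambda_i+\Lambda_j,3\kappa)-C(k_F/|F|)^c\kappa k_F.
\]
Sum over $F$ and divide by $d'-1$. Let $T_0=\min(\sum_{i\text{ long}}\Lambda_i,3\kappa)$. By concavity, the sum of $\min(\Lambda_i+\Lambda_j,3\kappa)$ over pairs of long directions is at least $(d'-1)T_0$. Hence, for fixed $\delta>0$,
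\begin{equation}\label{planes}
L\ge T_0^{(k)}-(o(1)+C\delta^c)\kappa k-C\kappa\mathcal N.
\end{equation}
Here $\mathcal N$ counts the marked tiles that lie in such a plane $F$ with at least $\delta|F|$ other marked tiles. In the rest of the proof $C$ does not depend on $\delta$, $r$ or $\eta$.

Let $P_r$ average over the boxes of the $r$-partition. Given the other marked tiles, the set $S$ of positions at which a tile is counted by $\mathcal N$ has $|S|\le Ck/\delta$. For $\varphi\in\ell^2(V)$,
\[
\|1_S\varphi\|^2\le2\|(1-P_r)\varphi\|^2+2|S|(2r)^dN^{-1}\|\varphi\|^2.
\]
Thus $\mathcal N\le2(1-P_r)^{(k)}+Cr^d\eta k/\delta$. The $r$-partition cuts only long directions, so also $T\le T_0+3\kappa(1-P_r)$.

If $\eta\le(2r)^{-d}/3$, level and depth agree on every representation of $S_B$ that occurs in $\cF_k$. Then Lemma \ref{oct}, \eqref{K} and \eqref{boxes} give
\[
(1-P_r)^{(k)}\le\sum_B\cD_B+(2r)^d\eta k\le\frac{C}{r\kappa}L+(2r)^d\eta k.
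\]
Substituting these three bounds in \eqref{planes},
\[
(1+C/r)L\ge T^{(k)}-\bigl(o(1)+C\delta^c+Cr^d\eta/\delta\bigr)\kappa k.
\]
Choose $r$ large, then $\delta$ small, then $\eta$ small.
\end{proof}

\section{Representations of small depth}\label{sec:small}

Fix $\eta$ from Lemma \ref{many} with $\varepsilon=1/(4d)$. For $k\le\eta N$, both $L$ and $\tilde L$ are at least $T^{(k)}-\varepsilon_k\kappa k$ on $\cF_k$. Here we may take $\varepsilon_k=Cn^{-c}$ for $k\le\sqrt n$, since $N_*\ge n$, and $\varepsilon_k=1/(4d)$ otherwise.

Only boundedly many $p$ have $T(p)<3\kappa$. Recall that $\cH_k\subset(\mathbf1^\perp)^{\otimes k}$. So for $\kappa\tau\ge\frac12\log N-O(1)$, the min-max principle gives
\begin{equation}\label{trace}
\tr_{\cH_k}e^{-\tau L}\le e^{\varepsilon_k\kappa k\tau}\Bigl(\sum_{p\ne0}e^{-\tau T(p)}\Bigr)^k\le\bigl(Ce^{-(1-\varepsilon_k)\kappa\tau}\bigr)^k,
\end{equation}
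and likewise for $\tilde L$.

\begin{lemma}\label{tail}
If $t=2t_*+O(w)$, then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{\mathrm{depth}(\lambda)>K}d_\lambda\tr_\lambda Q^t=0.
\]
\end{lemma}
\begin{proof}
Here $\kappa\tau=\log N+O(1)$. By \eqref{dim} and \eqref{trace}, depth $k\le\eta N$ contributes at most $2(CN^{\varepsilon_k})^k/k!$. We have $N^{\varepsilon_k}\le2$ for $k\le\sqrt n$, and $N^{\varepsilon_k}\le n^{1/4}\le\sqrt k$ otherwise. The series $\sum(C\sqrt k)^k/k!$ converges. Corollary \ref{large} covers the remaining depths.
\end{proof}

Now fix $k$. Call direction $i$ \emph{slow} if $\kappa_i\le2\kappa$, and let $\mathcal S=\{\pm\theta_ie_i:i\text{ slow}\}$. For large $n$, every nonzero $p\notin\mathcal S$ has $T(p)\ge2\kappa$.

For $\bp=(p^1,\dots,p^k)\in\mathcal S^k$, define $\Phi_\bp\in\cF_k$ by $\Phi_\bp(u)=N^{-k/2}\exp(\ii\sum_ap^a\cdot u_a)$. Let $k_i$ be the number of entries $\pm\theta_ie_i$ in $\bp$, let $q_i$ be the sum of their signs, and put
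\[
E_\bp=\sum_i\bigl(\kappa_ik_i+\gamma_iq_i^2/m_i\bigr)\ge k\kappa.
\]
Each $\Phi_\bp$ is within $O(N^{-1/2})$ of a character of $V^k$ of norm one, so these vectors are asymptotically orthonormal. Lemma \ref{oct} gives $\langle\Phi_\bp,K_V\Phi_\bp\rangle\ge k-o(1)$, while $K_V\le l$ on level $l$. So the projection $\Psi_\bp$ of $\Phi_\bp$ onto $\cH_k$ satisfies $\|\Psi_\bp-\Phi_\bp\|\to0$.

\begin{lemma}\label{fixed}
Let $t=t_*+O(w)$. On $\cH_k$, in Hilbert--Schmidt norm,
\[
Q^t=\sum_{\bp\in\mathcal S^k}e^{-\tau E_\bp}\Psi_\bp\Psi_\bp^*+o(N^{-k/2}).
\]
If some side is even, then $\tilde Q^t=o(N^{-k/2})$ in the same norm. For $t=2t_*+O(w)$ both statements hold in trace norm, with error $o(N^{-k})$.
\end{lemma}
\begin{proof}
The last assertion follows from the others by splitting $t$ into two nearly equal parts. So let $t=t_*+O(w)$, which means $e^{-k\kappa\tau}\asymp N^{-k/2}$.

\smallskip\noindent\textbf{Only the span of the $\Psi_\bp$ matters.}
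Call this span $\cU$. Let $f\in\cH_k$ be a unit eigenvector of $L$ or $\tilde L$, with eigenvalue $E$ and at distance $x$ from $\cU$. Projecting onto $\cH_k$ shows that $f$ is at distance at least $x$ from the span of the characters indexed by $\mathcal S^k$. Therefore
\begin{equation}\label{dist}
E\ge\kappa(k+x^2-Cn^{-c}).
\end{equation}
Consequently $x^2e^{-\tau E}\le CN^{-k/2}/\log N$. Multiply by $e^{-\tau E}$, sum over an eigenbasis and use \eqref{trace}. This shows that $Q^t$ restricted to $\cU^\perp$ has Hilbert--Schmidt norm $o(N^{-k/2})$.

If a line $\ell$ has even length, an eigenvalue of $\tilde L$ satisfies $E\ge\frac12\|R_\ell f+f\|^2$. But $\|R_\ell-1\|=o(1)$ on $\cU$, so $\|R_\ell f+f\|\ge2-2x-o(1)$. Either $x\le\frac12$ and $E\ge\frac12-o(1)$, or $x>\frac12$ and \eqref{dist} applies. In both cases $E\ge(k+\frac15)\kappa$ for large $n$. With \eqref{trace}, this proves the statement about $\tilde Q$.

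\smallskip\noindent\textbf{The $\Psi_\bp$ are approximate eigenvectors.}
We have $L\Phi_\bp=U\Phi_\bp$, where
\[
U(u)=\sum_i\sum_{\ell\parallel e_i}\Bigl(1-\cos\sum_{a:\,u_a\in\ell}p^a_i\Bigr)\in[0,C\kappa].
\]
Let $\Pi$ be the spectral projection of $L$ onto $[0,\kappa\log n]$. Then $\|(1-\Pi)\Phi_\bp\|\le C/\log n$. We claim that
\begin{equation}\label{quasi}
\|\Pi(L-E_\bp)\Phi_\bp\|\le C\kappa n^{-1/4}.
\end{equation}
Suppose first that $m\ge\sqrt n$. Outside a fraction $O(1/m)$ of the tuples, no two tiles share a line, and there $U=\sum_i\gamma_ik_i=E_\bp+O(\kappa/m)$. This gives \eqref{quasi}.

If $m<\sqrt n$, only direction $1$ is slow. Let $\Pi'$ average over independent translations of the $n$ cross-sections perpendicular to direction $1$. A translation of one cross-section is a word of length at most $dm$ in the rotations of its lines, using each at most $m$ times. Summing over cross-sections gives $1-\Pi'\le Cm^2L$. Hence
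\[
\|\Pi(1-\Pi')\|\le Cm\sqrt{\kappa\log n}\le Cn^{-1/4}.
\]
The vector $\Phi_\bp$ is invariant under these translations. When the tiles lie in distinct cross-sections, the translations put them in independent uniform lines. So the average of $U$ is
\[
\gamma_1\bigl(k+(q_1^2-k)/m\bigr)+O(\kappa^2)=E_\bp+O(\kappa^2).
\]
The other tuples form a fraction $O(1/n)$. Thus $\|\Pi'(U-E_\bp)\Phi_\bp\|\le C\kappa n^{-1/2}$, and \eqref{quasi} follows.

The projection onto $\cH_k$ commutes with $L$, so both estimates pass to $\Psi_\bp$. For an eigenvalue $E\le\kappa\log n$ on $\cH_k$, we have $(1-E/2M)^t=(1+o(1))e^{-\tau E}$. By \eqref{dist}, also
\[
|e^{-\tau E}-e^{-\tau E_\bp}|\le C\tau N^{-k/2}|E-E_\bp|.
\]
Since $\|Q^t\|\le CN^{-k/2}$ on $\cH_k$, we conclude that
\[
\|(Q^t-e^{-\tau E_\bp})\Psi_\bp\|\le CN^{-k/2}\bigl(\kappa\tau n^{-1/4}+1/\log n+o(1)\bigr)=o(N^{-k/2}).
\]
The $\Psi_\bp$ are boundedly many and asymptotically orthonormal, so the lemma follows.
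\end{proof}

\section{Applying the spectral bounds to prove Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may pass to subsequences, so assume that the set of slow directions is constant. In parts (a) and (b), the notation $o(1)$ for functions refers to the norm of $L^2(S_N)$ and to the maximum norm, respectively. The $L^2(G)$ norm is at most $\sqrt2$ times the former.

\smallskip\noindent\textbf{Reduction to fixed levels.}
Fourier inversion gives $(N!/|G|)h_t(\sigma)=\sum_\lambda d_\lambda\tr_\lambda(\sigma^{-1}Q^t)$ on $G$. Let $h^{[k]}$ be the part of this sum at level $k$. Any set of partitions contributes $\sum d_\lambda\tr_\lambda Q^{2t}$ to the squared $L^2$ norm, and at most $\sum d_\lambda\tr_\lambda Q^t$ to the maximum norm. So Lemma \ref{tail} removes all but bounded depths.

If some side is even, Lemma \ref{fixed} removes the conjugates of the partitions of bounded level. If all sides are odd, $\lambda$ and $\lambda'$ contribute equally on $G$, which cancels the factor $N!/|G|=2$. In both cases $h_t-\sum_{k\le K}h^{[k]}$ tends to zero on $G$, as $n\to\infty$ and then $K\to\infty$.

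The space $\cH_k$ is a sum of boundedly many irreducibles of dimension at least $cN^k$. By Schur orthogonality, for any operator $X$ on it, the function $\sigma\mapsto\tr(\sigma^{-1}X)$ has $L^2$ norm at most $CN^{-k/2}\|X\|_{\rm HS}$. Its maximum is at most the trace norm of $X$. So \eqref{dim} and Lemma \ref{fixed} give, in both parts,
\begin{equation}\label{hk}
h^{[k]}(\sigma)=\frac{N^k}{k!}\sum_\bp e^{-\tau E_\bp}\langle\sigma\Psi_\bp,\Psi_\bp\rangle+o(1).
\end{equation}
Define
\[
x_u=\sum_{i\text{ slow}}2\rho_i\cos\bigl(\theta_i(\sigma(u)_i-u_i)+\phi_i\bigr),\qquad\mathcal G(z)=\E\prod_u(1+zx_u)=\sum_kz^kg^{[k]}.
\]
Expand the cosines and use $\E e^{\ii q\phi_i}=e^{-\tau\gamma_iq^2/m_i}$. This gives the identity
\begin{equation}\label{gk}
g^{[k]}(\sigma)=\frac{N^k}{k!}\sum_\bp e^{-\tau E_\bp}\langle\sigma\Phi_\bp,\Phi_\bp\rangle.
\end{equation}

\smallskip\noindent\textbf{Part (b).}
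Here $N^ke^{-\tau E_\bp}=O(1)$, so \eqref{hk} and \eqref{gk} give $h^{[k]}-g^{[k]}\to0$ uniformly. Since $|x_u|\le C/N$, we have $|g^{[k]}|\le C^k/k!$ and $\mathcal G(1)=\E\exp(\sum x_u)+o(1)$. This equals $g_t+o(1)$, because $N\rho_i^2\to0$ for all $i$, and $N\rho_i\to0$ when $i$ is not slow.

\smallskip\noindent\textbf{Part (a).}
Now $a_i=\sqrt N\rho_i$ is bounded. For uniform $\sigma\in S_N$ and $p\ne0$, put $Z_p=N^{-1/2}\sum_ue^{\ii p\cdot(\sigma(u)-u)}$. It has mean zero, and a transposition changes it by at most $4/\sqrt N$. By Azuma's inequality, each exponential moment of $|Z_p|$ is bounded uniformly.

Hoeffding's theorem \cite{H} concerns real arrays $a(u,v)$ with zero row and column sums, entries $O(N^{-1/2})$, and $N^{-1}\sum a(u,v)^2\to\varsigma^2$. It states that $\sum_ua(u,\sigma(u))$ converges in law to a centered normal of variance $\varsigma^2$. Apply it to linear combinations of the variables $Z_i=\sqrt NF_i$ with $i$ slow. It shows that they converge jointly to independent complex normals with $\E|Z_i|^2=1$.

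In the following, sums over $i$ are over slow directions. We have
\[
\sum_ux_u=X_\phi:=\sum_i2a_i\re(e^{\ii\phi_i}Z_i),\qquad\sum_ux_u^2=2\sum_ia_i^2+O\bigl(N^{-1/2}\max|Z_p|\bigr),
\]
with the maximum over boundedly many nonzero $p$. Also $|x_u|\le C/\sqrt N$. Expanding the logarithm and using the exponential moments, we get, uniformly for $|z|\le2$,
\[
\mathcal G(z)=\E\exp\Bigl(zX_\phi-z^2\sum_ia_i^2\Bigr)+o(1).
\]
The right side is bounded in $L^2$, so $\|g^{[k]}\|_2\le C2^{-k}$ by Cauchy's formula. Moreover $\mathcal G(1)=g_t+o(1)$. Indeed, in a direction that is not slow, $N\rho_i$ is bounded, $N\rho_i^2\to0$, and $F_i\to0$ in probability.

It remains to show that $g^{[k]}-h^{[k]}\to0$. Let $\phi'$ be an independent copy of $\phi$. For $|z|=1$, the Gaussian limit gives
\[
\|\mathcal G(z)\|_2^2=\E\exp\Bigl(2\sum_ia_i^2\cos(\phi_i-\phi_i')\Bigr)+o(1)=\sum_kc_k+o(1),
\]
where $c_k=\frac{N^k}{k!}\sum_\bp e^{-2\tau E_\bp}\le C^k/k!$. Averaging over the unit circle, $\sum_k\|g^{[k]}\|_2^2=\sum_kc_k+o(1)$.

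The projection of \eqref{gk} onto the matrix coefficients of level $k$ is the main term of \eqref{hk}. By Plancherel's formula and Lemma \ref{fixed}, its squared norm is $c_k+o(1)$. These projections therefore account for all of $\sum_k\|g^{[k]}\|_2^2$ in the limit. So the orthogonal remainder of each $g^{[k]}$ tends to zero, as required.

\smallskip\noindent\textbf{Part (c).}
At level $1$ the least eigenvalue of $L$ is $\gamma_1$. At depth $k$ with $2\le k\le\eta N$, Lemma \ref{many} and $m\ge3$ give
\[
L\ge\tfrac78k\kappa\ge\tfrac76\gamma_1.
\]
At larger depths, \eqref{boxes} gives $L\ge c\eta N/n^2>\gamma_1$ for large $n$.

This leaves the conjugates of levels $0$ and $1$. If all sides are odd, they coincide with those levels on $G$. Otherwise some direction has at least two lines of even length. A single tile misses one of them, so $\tilde L\ge2$ on $\cF_0$ and on $\cF_1$.
\end{proof}

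\begin{proof}[Proof of Corollary \ref{prof}]
If $v=0$, the phases in the slow directions tend to zero. If $v>0$, only direction $1$ is slow and $D=1$. In that case the variance of $\phi_1$ is $2\kappa\tau/(m-1)$, which tends to $v$ in part (a) and to $2v$ in part (b).

In part (a), $\sum_iN\rho_i^2\to De^{-2s}$. The Gaussian limit of the $Z_i$ also holds on $A_N$, since a transposition changes them by $o(1)$. So under the uniform law on $G$, the function $g_t$ converges in distribution, with all moments, to the likelihood ratio of the two stated laws. Theorem \ref{main}(a) gives both limits.

In part (b), $\sum_iN\rho_i\to De^{-s}$. Since $Q\ge0$, the maximum of $|h_t-1|$ is attained at the identity, where every $F_i=1$. This gives the first limit.

If $v=0$, the minimum is approached at the translation by $(\lfloor n_i/2\rfloor)_i$, where $F_i\to-1$ in each slow direction. If $v>0$, consider the function $z\mapsto\E\exp(2e^{-s}\re(ze^{\ii\psi_{2v}}))$ on the unit disc. It is convex and invariant under conjugation, and its derivative at $0$ along the real axis is nonnegative. So its minimum is attained in $[-1,0]$. Every point of that interval is a limit of values $F_1(\sigma)$ with $\sigma\in G$: take an even number of disjoint transpositions of the form $(u,\ u+\lfloor n/2\rfloor e_1)$. Theorem \ref{main}(b) completes the proof.
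\end{proof}

\end{document}
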